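\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}

\title{\bf A Weak Harnack Approach to Prescribing Scalar Curvature Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the interior $C^{1,1}$ estimates of Chen, Jian and Zhou for convex solutions of $\sigma_2(\kappa)=f(x)$ and $\sigma_2(D^2u)=f(x)$, where $f$ is positive and Lipschitz. Let $H$ be the mean curvature or $\Delta u$. In the variable $x+\epsilon Du$, the function $H^{-1/3}$ is a supersolution of a uniformly elliptic linear equation with bounded coefficients. One application of the classical weak Harnack inequality bounds it from below. No barrier and no integral estimate for $H$ is needed.
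\end{abstract}

\section{Introduction}

Let $M\subset\R^{n+1}$, $n\ge2$, be the graph of a function $u$ over the ball $B_2=B_2(0)\subset\R^n$, with principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$. Its scalar curvature is twice $\sigma_2(\kappa)=\sum_{i<j}\kappa_i\kappa_j$, so prescribing it leads to the equation
\begin{equation}\label{eq:curv}
\sigma_2(\kappa)=f(x).
\end{equation}
The flat counterpart is the $2$-Hessian equation
\begin{equation}\label{eq:hess}
\sigma_2(D^2u)=f(x),
\end{equation}
in which the eigenvalues of $D^2u$ take the place of $\kappa$. The interior regularity theory of both equations turns on one question.
\begin{itemize}
\item[\textbf{Q}] When $f>0$, is $|D^2u(0)|$ controlled by the Lipschitz norm of $u$ and by $f$? If so, how many derivatives of $f$ does the bound require?
\end{itemize}

In dimension two the estimate goes back to Heinz \cite{Heinz}. For \eqref{eq:hess} with $f\equiv1$, it was proved by Warren--Yuan \cite{WY} in dimension three, and by Shankar--Yuan in dimension four \cite{SY25} and for semiconvex solutions \cite{SY20}. Guan--Qiu \cite{GQ} treated convex solutions of both equations in all dimensions, with constants that involve two derivatives of $f$. Chen--Jian--Zhou \cite{CJZ} showed that one derivative is enough.

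Several extensions have followed. For \eqref{eq:hess}, Li--Wu \cite{LW} removed convexity. Zhou--Zhu \cite{ZZ} and Chen--Zhou--Zhu \cite{CZZ} allowed H\"older continuous $f$, and Hung--Liu--Trudinger \cite{HLT} reached Dini continuous $f$ by a three-point maximum principle. For \eqref{eq:curv}, Qiu--Yan \cite{QY} removed convexity when $f$ is constant, and Liang \cite{Liang} treated semiconvex solutions with Lipschitz $f$.

The purpose of this note is to prove the two main theorems of \cite{CJZ} by a single short argument.

\begin{theorem}[Chen--Jian--Zhou]\label{thm:curv}
Let $u$ be a smooth convex function on $B_2$ whose graph satisfies \eqref{eq:curv}, where $\inf_{B_2}f>0$. Then
\[
|\kappa(0)|\le C\big(n,\|u\|_{C^{0,1}(B_2)},\|f^{-1}\|_{L^\infty(B_2)},\|f\|_{C^{0,1}(B_2)}\big).
\]
\end{theorem}

\begin{theorem}[Chen--Jian--Zhou]\label{thm:hess}
Let $u$ be a smooth convex function on $B_2$ which satisfies \eqref{eq:hess}, where $\inf_{B_2}f>0$. Then
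\[
|D^2u(0)|\le C\big(n,\|u\|_{C^{0,1}(B_2)},\|f^{-1}\|_{L^\infty(B_2)},\|f\|_{C^{0,1}(B_2)}\big).
\]
\end{theorem}

We know of two earlier proofs of Theorem \ref{thm:curv}. Both start from a Jacobi inequality for the mean curvature $H$, bound $H(0)$ by an integral, and then have to estimate that integral. In \cite{CJZ} this takes a $2$-convex barrier based on Mooney's work \cite{Mooney}, a boundary Jacobi inequality, a recursion for weighted $W^{2,p}$ norms, and a weighted Moser iteration. The proof in \cite{Liang} follows the scheme of \cite{SY20} and is the closest to ours. It passes to a parallel hypersurface, applies the local boundedness estimate to $\log(H+\mathrm{const})$, and closes with an energy inequality and a weighted $L^1$ estimate.

We bound $v=H^{-1/3}$ from below instead. In the variable $y=x+\epsilon(Du(x)-Du(0))$, the function $v$ is a supersolution of a uniformly elliptic equation in divergence form, and $\nabla f$ enters only through bounded lower order coefficients. The weak Harnack inequality gives
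\[
C\,H(0)^{-1/3}\ \ge\ \int_{B_{1/2}} v\,dy .
\]
Since $dy$ is comparable to $H\,dx$, the right side is at least $c\int_{B_{1/4}}H^{2/3}dx$. This is bounded below for the trivial reason that $H\ge\sqrt{2f}$, so there is no integral left to estimate. The Jacobi inequality also becomes simpler. One use of the Cauchy--Schwarz inequality, with $f$ included among the summands, replaces the analysis of quadratic forms in \cite{CJZ,Liang}.

The ingredients have the following sources. Shankar--Yuan \cite{SY20} used the Legendre--Lewy change of variables to make the linearized operator of \eqref{eq:hess} uniformly elliptic. In \cite{SY22} they proved a trace Jacobi inequality for $f\equiv1$, observed that a negative power of the shifted trace is superharmonic in the new variables, and deduced a Liouville theorem. Treating $\Delta f$ as a divergence is the idea of Zhou \cite{Zhou} and of \cite{CJZ}. Weak Harnack inequalities for Hessian eigenvalues were used by Sz\'ekelyhidi--Weinkove \cite{SW} to quantify constant rank theorems. Our contribution is the shortcut above and the short derivation of the Jacobi inequality. Apart from the Codazzi and Simons identities, the only result we quote is the textbook weak Harnack inequality for linear equations.

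Section 2 contains the proof of Theorem \ref{thm:curv}. In Section 3 we check that the same lines prove Theorem \ref{thm:hess}.

\section{A weak Harnack inequality approach}

Let $u$ and $f$ be as in Theorem \ref{thm:curv}. The function $f$ is smooth because $u$ is. The letters $c,C$ denote positive constants that depend only on the quantities listed in the theorem, and $a\approx a'$ means $ca'\le a\le Ca'$.

We identify $M$ with $B_2$ through the coordinate $x$. The metric, the second fundamental form and the shape operator are
\[
g=I+Du\otimes Du,\qquad h=W^{-1}D^2u,\qquad S=g^{-1}h,\qquad\text{where } W=\sqrt{1+|Du|^2}.
\]
The eigenvalues of $S$ are $\kappa_1\ge\dots\ge\kappa_n\ge0$, and $H=\sum_i\kappa_i$. The symbols $\nabla$, $\Delta$, $\dv$, $\langle\cdot,\cdot\rangle$ and the norms of tensors refer to $g$, and subscripts denote covariant derivatives in an orthonormal frame. For a tangent vector $\xi\in\R^n$ we write $|\xi|_g$ for its length in $g$ and $|\xi|$ for its Euclidean length.

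Only four facts about $M$ will be used:
\begin{gather}
H^2=|h|^2+2f,\label{f1}\\
h_{ijk}\ \text{is symmetric in } i,j,k,\label{f2}\\
\textstyle\sum_{i,j}h_{ij}\Delta h_{ij}\ge\sum_{i,j}h_{ij}H_{ij},\label{f3}\\
|\xi|_g\approx|\xi|\quad\text{and}\quad|S\xi|_g\approx|D^2u\,\xi|\qquad\text{for all }\xi\in\R^n.\label{f4}
\end{gather}
The first is equation \eqref{eq:curv}, and the second is the Codazzi equation. The third follows from Simons' identity \cite{Simons,CY},
\[
\Delta h_{ij}=H_{ij}+H\textstyle\sum_kh_{ik}h_{kj}-|h|^2h_{ij},
\]
because $(\sum\kappa_i)(\sum\kappa_i^3)\ge(\sum\kappa_i^2)^2$ when all $\kappa_i\ge0$. The fourth holds because $I\le g\le W^2I$ and $D^2u=WgS$. Note that \eqref{f1} gives $H\ge c$, and \eqref{f4} gives $dM\approx dx$ and $|\nabla f|\le C$.

Let $F=HI-S$. Its eigenvalues are $F_i=H-\kappa_i$, and it is divergence free by \eqref{f2}. Thus, for any smooth function $\phi$,
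\[
\Delta_F\phi:=H\Delta\phi-\textstyle\sum_{i,j}h_{ij}\phi_{ij}=\dv(F\nabla\phi).
\]

\begin{lemma}[Jacobi inequality]\label{lem:jacobi}
The function $v=H^{-1/3}$ satisfies
\begin{equation}\label{eq:super}
\dv(F\nabla v+vZ)-4\langle Z,\nabla v\rangle-qv\le0,\qquad\text{where}\quad Z=\frac{\nabla f}{3H},\quad q=\frac{|\nabla f|^2}{2fH}.
\end{equation}
\end{lemma}

\begin{proof}
Taking the Laplacian of \eqref{f1} and using \eqref{f3}, we get
\begin{equation}\label{eq:CY}
\Delta_FH\ge|\nabla h|^2-|\nabla H|^2+\Delta f.
\end{equation}
Fix a point and a frame in which $h$ is diagonal there. Put $T_k=h_{kkk}^2+3\sum_{i\ne k}h_{iik}^2$, so that $\sum_kT_k\le|\nabla h|^2$ by \eqref{f2}. Differentiating \eqref{f1} once gives $HH_k=\sum_i\kappa_ih_{iik}+f_k$. By the Cauchy--Schwarz inequality and \eqref{f1},
\[
H^2H_k^2\le\Big(\kappa_k^2+\frac13\sum_{i\ne k}\kappa_i^2+\frac{2f}3\Big)\Big(T_k+\frac{3f_k^2}{2f}\Big)
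=\frac{H^2+2\kappa_k^2}{3}\Big(T_k+\frac{3f_k^2}{2f}\Big).
\]
For $t=\kappa_k/H\in[0,1]$ we have
\[
\frac3{1+2t^2}-1-\frac43(1-t)=\frac{2(1-t)^2(1+4t)}{3(1+2t^2)}\ge0 .
\]
Since $1-t=F_k/H$, it follows that
\[
T_k+\frac{3f_k^2}{2f}\ge H_k^2+\frac{4}{3H}F_kH_k^2 .
\]
We sum over $k$ and insert the result in \eqref{eq:CY}:
\[
\Delta_FH-\frac4{3H}\langle F\nabla H,\nabla H\rangle\ge\Delta f-\frac{3|\nabla f|^2}{2f}.
\]
By the chain rule, the left side equals $-3v^{-4}\Delta_Fv$. Hence
\[
\Delta_Fv+\frac13v^4\Delta f\le\frac{|\nabla f|^2}{2f}\,v^4=qv .
\]
Finally $Z=\frac13v^3\nabla f$, so $\frac13v^4\Delta f=\dv(vZ)-4\langle Z,\nabla v\rangle$. This gives \eqref{eq:super}.
\end{proof}

\subsection{Uniform ellipticity}

The operator $\Delta_F$ degenerates when $H$ is large. The next lemma shows that stretching the $i$-th principal direction by the factor $1+\kappa_i$ removes the degeneracy.

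\begin{lemma}\label{lem:alg}
We have $\prod_i(1+\kappa_i)\approx H$, and $(1+\kappa_i)^2F_i\approx H$ for every $i$.
\end{lemma}

\begin{proof}
For $i\ge2$ we have $\kappa_i^2\le\kappa_1\kappa_i\le f$. Also $H/n\le\kappa_1\le H$ and $H\ge c$. This proves the first claim.

Next, $f-\kappa_iF_i$ is $\sigma_2$ of the curvatures other than $\kappa_i$, so it lies between $0$ and $F_i^2$. Therefore
\[
\kappa_iF_i\le f\le HF_i .
\]
The left inequality gives $(1+\kappa_i)^2F_i\le2(F_i+\kappa_i^2F_i)\le2(1+f)H$. For the lower bound, either $\kappa_i\le H/2$ and then $F_i\ge H/2$, or $\kappa_i>H/2$ and then the right inequality gives $\kappa_i^2F_i\ge fH/4$.
\end{proof}

Up to bounded distortion, this stretching is performed by the map
\[
Y(x)=x+\epsilon\big(Du(x)-Du(0)\big),\qquad \epsilon=\frac1{8(1+\sup_{B_2}|Du|)} .
\]
Let $P=dY:(T_xM,g)\to\R^n$ be its differential and $P^*$ the adjoint of $P$. Let $J$ be its Jacobian, so that $dy=J\,dM$ when $y=Y(x)$.

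\begin{lemma}\label{lem:map}
The map $Y$ is a diffeomorphism from $B_2$ onto an open set containing $\overline{B_1}$, with $Y(0)=0$ and $Y(B_{1/4})\subset B_{1/2}$. Moreover,
\begin{equation}\label{eq:P}
J\approx H,\qquad cHI\le PFP^*\le CHI,\qquad\|P\|\le CH .
\end{equation}
\end{lemma}

\begin{proof}
We have $Y=DU$ for $U=\frac12|x|^2+\epsilon(u-x\cdot Du(0))$. Since $D^2U\ge I$, the map $Y$ is a diffeomorphism onto an open set. Since $|Y(x)-x|\le\frac14$, it sends $B_{1/4}$ into $B_{1/2}$. If $|y|\le1$, the radial derivative of $U(x)-x\cdot y$ on $\partial B_{3/2}$ is at least $\frac32-\frac14-1>0$. So this function attains its minimum over $\overline{B_{3/2}}$ at an interior point $x$, and there $Y(x)=y$.

Any nonnegative self-adjoint operator $T$ satisfies
\[
|\xi|^2+|T\xi|^2\le|(I+T)\xi|^2\le2(|\xi|^2+|T\xi|^2).
\]
We apply this to $\epsilon D^2u$ in the Euclidean metric and to $S$ in the metric $g$. With \eqref{f4} we obtain
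\[
|P\xi|^2\approx|\xi|^2+|D^2u\,\xi|^2\approx|\xi|_g^2+|S\xi|_g^2\approx|(I+S)\xi|_g^2 .
\]
In other words $P=Q(I+S)$, where all singular values of $Q:(T_xM,g)\to\R^n$ lie in $[c,C]$. Consequently
\[
J\approx\prod_i(1+\kappa_i),\qquad PFP^*=Q\big[(I+S)F(I+S)\big]Q^*,\qquad\|P\|\le C(1+\kappa_1).
\]
The operator in brackets has eigenvalues $(1+\kappa_i)^2F_i$, so \eqref{eq:P} follows from Lemma \ref{lem:alg}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curv}}

We use the weak Harnack inequality of Moser and Trudinger in the following form. It is \cite[Theorem 8.18]{GT} with $R=\frac14$, $p=1$ and zero right-hand side. No sign condition is imposed on the lower order coefficients.

\begin{theorem}[Weak Harnack inequality]\label{thm:WH}
On $B_1\subset\R^n$, let $A$ be a symmetric matrix field, $b,b'$ vector fields and $d$ a function, all measurable, with $\Lambda^{-1}I\le A\le\Lambda I$ and $|b|+|b'|+|d|\le\Lambda$. If $v\in W^{1,2}(B_1)$ is nonnegative and satisfies
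\[
\dv_y(A\,D_yv+bv)+b'\cdot D_yv+dv\le0
\]
weakly in $B_1$, then
\[
\int_{B_{1/2}}v\,dy\le C(n,\Lambda)\operatorname*{ess\,inf}_{B_{1/4}}v .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
By Lemma \ref{lem:map} we may regard $v=H^{-1/3}$ as a smooth positive function of $y=Y(x)$ on $\overline{B_1}$. The chain rule gives $\nabla\phi=P^*D_y\phi$ for every function $\phi$. Since $dy=J\,dM$, the dual statement is $\dv X=J\dv_y(J^{-1}PX)$ for every vector field $X$. So \eqref{eq:super}, divided by $J$, reads
\[
\dv_y(A\,D_yv+bv)-4b\cdot D_yv+dv\le0,\qquad A=\frac{PFP^*}J,\quad b=\frac{PZ}J,\quad d=-\frac qJ .
\]
By \eqref{eq:P},
\begin{equation}\label{eq:coef}
cI\le A\le CI,\qquad|b|\le C\frac{|\nabla f|}H\le C,\qquad|d|\le C\frac{|\nabla f|^2}{H^2}\le C .
\end{equation}
Theorem \ref{thm:WH} therefore applies. Using $Y(0)=0$, $Y(B_{1/4})\subset B_{1/2}$, $J\approx H$ and $H\ge c$, we find
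\[
C\,H(0)^{-1/3}\ge\int_{B_{1/2}}v\,dy\ge\int_{\{|x|<1/4\}}H^{-1/3}J\,dM\ge c\int_{\{|x|<1/4\}}H^{2/3}\,dx\ge c .
\]
Hence $|\kappa(0)|\le H(0)\le C$.
\end{proof}

\section{Estimates for Hessian equations}

\begin{proof}[Proof of Theorem \ref{thm:hess}]
Give $B_2$ the Euclidean metric $g=I$, and put $h=S=D^2u$. Then $\kappa_1\ge\dots\ge\kappa_n\ge0$ are the eigenvalues of $D^2u$, and $H=\Delta u$. Identity \eqref{f1} is now equation \eqref{eq:hess}. Partial derivatives commute, so \eqref{f2} holds and \eqref{f3} is an equality. Property \eqref{f4} is trivial. The lemmas and the final argument of Section 2 used only \eqref{f1}--\eqref{f4}, the convexity of $u$, and the bounds on $Du$ and $f$. They apply word for word and give $|D^2u(0)|\le\Delta u(0)\le C$.
\end{proof}

\begin{remark}
The gradient bound for $f$ was used only in \eqref{eq:coef}, where $|\nabla f|\le CH$ is enough. This weaker bound holds if $f=\psi(x,u,Du)$ with $\psi$ Lipschitz, since then $|Df|\le C(1+|D^2u|)\le CH$. So both theorems remain true for right-hand sides $\psi(x,u,Du)$, with constants that depend on $n$, $\|u\|_{C^{0,1}(B_2)}$, $\|\psi^{-1}\|_{L^\infty}$ and $\|\psi\|_{C^{0,1}}$.
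\end{remark}

\end{document}
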